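\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\h}{{\mathcal H}}
\renewcommand{\r}{{\rm R}}
\newcommand{\s}{{\rm S}}
\newcommand{\oV}{{\overline V}}
\newcommand{\id}{{\rm id}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{Long time dynamics of quantum systems\\ with mean field coupling to an environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how long a quantum system, coupled with strength $1/M$ to each of $M$ reservoir components, follows its unitary mean field dynamics, and what happens afterwards. For an arbitrary reservoir we bound the error in terms of the variance of the mean field alone. The bound is attained in an example, and it is of order $t^2/M$ for independent components. For stationary, non-resonant spin reservoirs we find a dephasing dynamics with error $O((1+t)/M)$. For reservoirs with integrable cumulants we derive a Lindblad dynamics. If it is relaxing, its error is $O(1/M)$ uniformly in all times $t\ge0$, and this order is optimal. The coupling may have any strength, the reservoir need not be Gaussian and the mean field may be periodic in time. As an application we show that a thermal reservoir preserves entanglement within the system for a time of order $M$ and then destroys it permanently.
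\end{abstract}

\section{Introduction}

Effective equations for a quantum system $\s$ in contact with a reservoir $\r$ are derived in a limit, such as weak coupling or infinite reservoir size. To use such an equation at a given value of the parameter, one has to know its error and the times for which the error stays small. Decoherence and thermalization are slow processes, and a limit taken at fixed time can miss them entirely.

Fantechi and Merkli \cite{FM} studied a reservoir of $M$ identical components, each coupled to $\s$ with a factor $1/M$. They proved that at fixed $t$ and for $M\to\infty$ the system evolves unitarily. The Hamiltonian is obtained by replacing the reservoir coupling operator by its expectation, and entanglement between non-interacting parts of $\s$ is conserved. Their theorem holds at any coupling strength. It assumes growth bounds and asymptotic factorization for moments of all orders, and it gives neither a rate nor information on times growing with $M$.

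Related results also concern bounded times. They include the bosonic limit for the scaling $1/\sqrt M$ \cite{FM2}, expansions in the inverse square root of the particle number \cite{MR}, mean field and fluctuation limits for open central spin systems \cite{Ca}, and convergence rates for networks with commuting interactions \cite{HM}. For long times one has the weak coupling theory of Davies \cite{Da} and results on return to equilibrium such as \cite{DK}. For a linearly coupled thermal Bose field, Merkli proved that the Davies semigroup is accurate uniformly in time. The error is $O(\lambda^2)$ in the coupling constant under an analyticity assumption \cite{Me1}, and $O(|\lambda|^{1/4})$ under weaker regularity \cite{Me2}. For general Gaussian baths, the error terms of Markovian master equations are bounded in \cite{ML,NR,AN}. A mean field reservoir of linearly coupled Gaussian components is again Gaussian, with $\lambda=M^{-1/2}$, so these results apply to it. This reduction is not available for spins or for scattering interactions.

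\bigskip
\noindent
Our {\bf main results} are:
\begin{itemize}
\item[1.] The error of the unitary dynamics of \cite{FM} is at most $2\theta^2$, where $\theta$ is the time integral of the standard deviation of the mean field, times the coupling strength. Only second moments are needed, and the reservoir may be interacting and correlated. The constant is optimal (Theorem \ref{thm1}) and the variance condition is necessary (Proposition \ref{prop1}). For independent components, the unitary dynamics is valid for $t\ll\sqrt M$.

\item[2.] For stationary, non-resonant spin reservoirs, a mixture of unitary evolutions is accurate for all $t\ll M$. It gives Gaussian dephasing at $t\sim\sqrt M$ (Theorem \ref{thm2}).

\item[3.] For reservoirs with integrable cumulants, the unitary dynamics is valid for $t\ll M$. After adding a Lindblad term of size $1/M$, it is valid for {\it all} $t\ge0$ with error $O(1/M)$, provided this term is relaxing (Theorem \ref{thm3}). Examples are Fermi gases with scattering interaction and arbitrary damped spins.
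\end{itemize}

Several ideas in the proofs come from earlier work. Theorem \ref{thm1} uses the angle estimate of Mandelstam and Tamm \cite{MT}. The static random field of Theorem \ref{thm2} is a familiar approximation for spin baths \cite{MER}, and our proof uses a first order dressing in the manner of \cite{SW}. For Theorem \ref{thm3} we follow the strategy of \cite{NR,AN}, with Wick's theorem replaced by an exact cumulant identity. That identity is an operator version of the non-Gaussian Furutsu--Novikov formula, see \cite{Ha}. The final averaging step is a standard integration by parts, see \cite{BFGY}.

\medskip
{\bf Outline of the paper.} Section \ref{sec:main} contains the model, the three theorems and their consequences for entanglement. We give examples in Section \ref{sec:appl} and extensions in Section \ref{sec:ext}. The proofs are in Section \ref{sec:proofs}.

\section{Main results}
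\label{sec:main}

After introducing the model, we state a bound valid for all reservoirs. We then treat two classes of reservoirs at later times.

\subsection{Model}

On $\h_\s\otimes\h_\r^{\otimes M}$ consider the Hamiltonian
\begin{equation}
\label{H}
H_M=H_\s+H_{\r,M}+\sum_{j=1}^JG_j\otimes\oV_j,\qquad \oV_j=\frac1M\sum_{m=1}^Mv_j^{[m]},
\end{equation}
where $v_j^{[m]}$ is $v_j$ acting on the $m$th component, or site. The operators $H_\s,H_{\r,M},G_j,v_j$ are self-adjoint, and $g=\max_j\|G_j\|<\infty$. (Unbounded $G_j$ are treated in Section \ref{sec:ext}.) The reservoir starts in a state $\omega_M=\tr(\rho_{\r,M}\,\cdot)$, and the reduced dynamics is the channel
$$
\Phi_M(t)\rho=\tr_\r\big(e^{-itH_M}(\rho\otimes\rho_{\r,M})e^{itH_M}\big).
$$
We call the reservoir {\it independent} if $H_{\r,M}=\sum_mh^{[m]}$ and $\rho_{\r,M}=\rho_\r^{\otimes M}$. In that case we write $\omega=\tr(\rho_\r\,\cdot)$ and $v_j(t)=e^{ith}v_je^{-ith}$.

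By adjoining an inert auxiliary space we represent $\omega_M$ by a unit vector $\Omega$, and we set $\Omega(t)=e^{-itH_{\r,M}}\Omega$. If some $v_j$ is unbounded, we assume that $\Omega\in D(H_{\r,M})$, that $\Omega(t)\in D(\oV_j)$ with $t\mapsto\oV_j\Omega(t)$ continuous, and that $H_M$ is a self-adjoint extension of the sum \eqref{H}. The mean field and its standard deviation are
$$
\bar v_j(t)=\langle\Omega(t),\oV_j\Omega(t)\rangle,\qquad \Delta_j(t)=\|(\oV_j-\bar v_j(t))\Omega(t)\|.
$$
Define the effective unitary dynamics $\cU(t)\rho=U(t)\rho U(t)^*$ by
\begin{equation}
\label{Heff}
i\partial_tU(t)=H_{\rm eff}(t)U(t),\qquad U(0)=1,\qquad H_{\rm eff}(t)=H_\s+\sum_j\bar v_j(t)G_j.
\end{equation}
We measure errors in the diamond norm $\|\mathcal X\|_\diamond=\sup_{\|A\|_1\le1}\|(\mathcal X\otimes\id)A\|_1$. The bounds thus hold in trace norm for all initial system states, including those entangled with an ancilla. The letter $C$ denotes constants independent of $t$ and $M$.

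\subsection{Accuracy of the unitary dynamics}

\begin{thm}
\label{thm1}
Let $\theta=\sum_j\|G_j\|\int_0^t\Delta_j(s)\,ds$. For every reservoir, every $M$ and every $t\ge0$,
\begin{equation}
\label{b1}
\|\Phi_M(t)-\cU(t)\|_\diamond\le2\theta^2.
\end{equation}
If $\theta\le\pi/4$, the right side can be replaced by $2\sin^2\theta$. For every $M$ there is a model in which this last bound is an equality.
\end{thm}

For an independent reservoir, $\bar v_j(t)=\omega(v_j(t))$ and $\Delta_j(t)^2={\rm Var}_\omega(v_j(t))/M$. If these variances are bounded in time, the error is $O(t^2/M)$. Section \ref{sec:exdyn} shows that this order is attained.

Convergence to a unitary dynamics follows as soon as $\Delta_j\to0$ and $\bar v_j$ converges, both in $L^1_{\rm loc}$. For bounded $G_j$, Theorems 1 and 2 of \cite{FM} therefore need their moment hypotheses only at orders one and two. The next result shows that the variance condition cannot be dropped.

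\begin{prop}
\label{prop1}
Let $J=1$, let $v$ be bounded and let $\sup_M\|[H_{\r,M},\oV]\|<\infty$. Take a qubit with $H_\s=0$ and $G=z|1\rangle\langle1|$, initially in the state $(|0\rangle+|1\rangle)/\sqrt2$. If its purity at time $t$ tends to one as $M\to\infty$, for all $z\in\mathbb R$ and $t\ge0$, then $\Delta(t)\to0$ for all $t\ge0$.
\end{prop}

\subsection{Dephasing by spin reservoirs}

Let $\h_\s$ and $\h_\r$ be finite dimensional. Consider an independent, stationary reservoir,
$$
h=\sum_l\lambda_l|e_l\rangle\langle e_l|,\qquad \rho_\r=\sum_lp_l|e_l\rangle\langle e_l|.
$$
For $X\in\mathbb R^J$ put $H(X)=H_\s+\sum_jX_jG_j$, so that $H_{\rm eff}=H(\bar v)$. We assume the non-resonance condition
\begin{equation}
\label{nonres}
\delta=\min\big\{|E-E'+\lambda_l-\lambda_{l'}|\ :\ E,E'\in{\rm spec}\,H_{\rm eff},\ l\ne l'\big\}>0.
\end{equation}
Let $l_1,\ldots,l_M$ be independent random indices with law $(p_l)$, and let $X_M\in\mathbb R^J$ have the components $\frac1M\sum_m\langle e_{l_m},v_je_{l_m}\rangle$. Let $\Sigma$ be the covariance matrix of $X_1$. Finally, set $G_j^0=\sum_EP_EG_jP_E$, where $P_E$ are the eigenprojections of $H_{\rm eff}$.

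\begin{thm}
\label{thm2}
Under these assumptions, for all $M$ and $t\ge0$,
\begin{equation}
\label{b2}
\Big\|\Phi_M(t)-\mathbb E\big[e^{-itH(X_M)}\,\cdot\;e^{itH(X_M)}\big]\Big\|_\diamond\le C\,\frac{1+t}M.
\end{equation}
Moreover, for $\tau\ge0$ and a centered Gaussian vector $\xi$ with covariance $\Sigma$,
\begin{equation}
\label{gauss}
\lim_{M\to\infty}\cU(\tau\sqrt M)^{-1}\Phi_M(\tau\sqrt M)\rho=\mathbb E\big[e^{-i\tau\sum_j\xi_jG_j^0}\,\rho\,e^{i\tau\sum_j\xi_jG_j^0}\big].
\end{equation}
\end{thm}

Suppose $J=1$ and $H_{\rm eff}$ has simple spectrum. In its eigenbasis, \eqref{gauss} multiplies $\rho_{kk'}$ by $\exp(-\frac12\tau^2\Sigma\,(G_{kk}-G_{k'k'})^2)$. So the breakdown of the unitary dynamics at $t\sim\sqrt M$ is generic for these reservoirs. If $\Sigma=0$, then \eqref{b2} shows that it survives for $t\ll M$.

\subsection{Markovian dynamics for all times}

Consider an independent reservoir with bounded $v_j$. The spaces $\h_\s$ and $\h_\r$ may be infinite dimensional. Put
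$$
u_j(t)=v_j(t)-\bar v_j(t),\qquad c_{jk}(t,s)=\omega\big(u_j(t)u_k(s)\big).
$$
A {\it label} is a triple $x=(t,\pm,j)$. It acts on single site operators by $\cB_{(t,+,j)}A=u_j(t)A$ and $\cB_{(t,-,j)}A=Au_j(t)$. For a set $I=\{x_1,\ldots,x_n\}$ of labels with times $t_1>\cdots>t_n$, the moments $\mu$ and the cumulants $\kappa$ are defined by
\begin{equation}
\label{cum}
\mu(I)=\tr\big(\cB_{x_1}\cdots\cB_{x_n}\rho_\r\big)=\sum_\pi\prod_{B\in\pi}\kappa(B),\qquad\mu(\emptyset)=1,
\end{equation}
where $\pi$ runs over the partitions of $I$. These cumulants are the usual truncated correlation functions of the $u_j(t)$. Let $\Gamma_n(t)$ be the collection of sets of $n$ labels with times in $[0,t]$. It carries Lebesgue measure on the ordered times and counting measure on the signs and indices. We write $\Gamma(t)=\bigcup_{n\ge0}\Gamma_n(t)$ and $x\cup Z=\{x\}\cup Z$. Our assumptions are the following.

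\begin{itemize}
\item[(C1)] There is a $K$ such that $\int_{\Gamma_n(t)}|\kappa(x\cup Z)|\,dZ\le K^n$ for all $n\ge1$, all $t\ge0$ and all labels $x$ with time $t$.
\item[(C2)] For $t\ge s\ge0$ we have $|c_{jk}(t,s)|\le c(t-s)$, where $c_1=\int_0^\infty(1+s)c(s)\,ds<\infty$.
\end{itemize}
The constant $K$ need not be small. We verify both conditions in Propositions \ref{prop2} and \ref{prop3}.

Set $\Lambda_t=\cU(t)^{-1}\Phi_M(t)$ and $\widetilde G_j(t)=U(t)^*G_jU(t)$. Define the Redfield operator
\begin{equation}
\label{red}
\cR(t)\rho=-\sum_{j,k}\int_0^t\Big[\widetilde G_j(t),\ c_{jk}(t,s)\,\widetilde G_k(s)\rho-\overline{c_{jk}(t,s)}\,\rho\,\widetilde G_k(s)\Big]ds.
\end{equation}
It does not depend on $M$. We call the reservoir {\it periodic} if $\bar v_j(t+T)=\bar v_j(t)$ and $c_{jk}(t+T,s+T)=c_{jk}(t,s)$ for some $T>0$. Stationary reservoirs are periodic. A semigroup $e^{\tau\cD}$ is {\it relaxing} if there is a state $\rho_\infty$ such that $e^{\tau\cD}\rho\to\rho_\infty$ as $\tau\to\infty$, for all states $\rho$.

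\begin{thm}
\label{thm3}
Assume {\rm (C1)} and {\rm (C2)}, and let $M\ge2gK$.
\begin{itemize}
\item[{\rm(a)}] For all $t\ge0$,
\begin{equation}
\label{b3a}
\|\Phi_M(t)-\cU(t)\|_\diamond\le4Jg^2K\,\frac tM,\qquad
\Big\|\partial_t\Lambda_t-\frac1M\cR(t)\Lambda_t\Big\|_\diamond\le\frac{4Jg^3K(K+8J^2gc_1)}{M^2}.
\end{equation}
\item[{\rm(b)}] Let $\dim\h_\s<\infty$ and let the reservoir be periodic. Then $\cD=\lim_{t\to\infty}\frac1t\int_0^t\cR(s)ds$ exists and is a Lindblad generator. For all $t\ge0$,
$$
\big\|\Phi_M(t)-\cU(t)e^{t\cD/M}\big\|_\diamond\le\frac CM\Big(1+\frac tM\Big).
$$
\item[{\rm(c)}] If in addition $e^{\tau\cD}$ is relaxing, then
\begin{equation}
\label{b3c}
\sup_{t\ge0}\big\|\Phi_M(t)-\cU(t)e^{t\cD/M}\big\|_\diamond\le\frac CM.
\end{equation}
If $\cD\ne0$, the left side is also bounded below by a positive multiple of $1/M$ for large $M$.
\end{itemize}
\end{thm}

The bounds in (a) do not depend on $H_\s$ or on $\dim\h_\s$. Part (b) covers all $t\ll M^2$ without any relaxation assumption. For a stationary reservoir, the time average of \eqref{red} has the Davies form \cite{Da,BP},
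\begin{equation}
\label{davies}
\cD\rho=-i[H_{\rm LS},\rho]+\sum_{\nu,j,k}\gamma_{jk}(\nu)\Big(G_k(\nu)\rho\,G_j(\nu)^*-\tfrac12\{G_j(\nu)^*G_k(\nu),\rho\}\Big).
\end{equation}
Here $\widetilde G_j(t)=\sum_\nu e^{-i\nu t}G_j(\nu)$, $\gamma_{jk}(\nu)=\int_{\mathbb R}e^{i\nu t}c_{jk}(t,0)dt$, and the Lamb shift $H_{\rm LS}$ commutes with $H_{\rm eff}$. The frequencies $\nu$ are those of $H_{\rm eff}$, which may be far from those of $H_\s$.

\subsection{Lifetime of intra-system entanglement}

Let $\s=\s_1+\cdots+\s_J$ be finite dimensional, with $H_\s=\sum_jH_{\s,j}$ and with $H_{\s,j}$ and $G_j$ acting on $\s_j$. Let $E(\rho)$ be the trace norm distance from $\rho$ to the set of separable states.

\begin{cor}
\label{cor}
\begin{itemize}
\item[{\rm(i)}] For every reservoir, $|E(\Phi_M(t)\rho)-E(\rho)|\le2\theta^2$.
\item[{\rm(ii)}] In the setting of Theorem \ref{thm2}, $E(\Phi_M(t)\rho)\le E(\rho)+C(1+t)/M$.
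\item[{\rm(iii)}] In the setting of Theorem \ref{thm3}(c), suppose that $\rho_\infty$ is a product of invertible density matrices and that $\rho$ is entangled. Then there are $0<\tau_1<\tau_2$ such that, for all large $M$, the state $\Phi_M(t)\rho$ is entangled for $t\le\tau_1M$ and separable for all $t\ge\tau_2M$.
\end{itemize}
\end{cor}

Indeed, $E$ is convex, $1$-Lipschitz and invariant under products of local unitaries, such as $U(t)$ and $e^{-itH(X)}$. This gives (i) and (ii). Together with \eqref{b3a} it also gives the first claim of (iii).

For the second claim, recall that the maximally mixed state is an interior point of the separable states \cite{ZHSL}. Conjugating with the product operator $\rho_\infty^{1/2}$ shows that $\rho_\infty$ is an interior point as well. By \eqref{b3c}, $\Lambda_t\rho$ lies in a separable neighborhood of $\rho_\infty$ once $M$ and $t/M$ are large enough. Applying $\cU(t)$ preserves separability.

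\section{Applications}
\label{sec:appl}

\subsection{Examples of reservoirs}
\label{sec:exres}

{\bf 1. Interacting spin lattices.} Let $v$ be bounded and $H_{\r,M}$ arbitrary. Let $\omega_M$ be stationary, for instance a Gibbs state, with $\sup_m\sum_{m'}|{\rm Cov}(v^{[m]},v^{[m']})|\le\chi$. Then $\Delta(t)^2\le\chi/M$ for all $t$, and the error in Theorem \ref{thm1} is at most $2g^2\chi t^2/M$.

\medskip
{\bf 2. Bosons with scattering interaction.} For oscillators with $h$ and $v$ proportional to $a^\dag a$, the condition $\omega((a^\dag a)^k)\le C^k$ of \cite{FM} excludes thermal states. Theorem \ref{thm1} applies to them, since their variance is finite.

For a Bose field with dispersion $\varepsilon$, take $v=a^\dag(f)a(f)$ and a state with one particle in the orbital $\psi\in D(\varepsilon)$. Then $\sqrt M\Delta(t)\le\|f\|\,|\langle e^{it\varepsilon}f,\psi\rangle|$. If this function is integrable, the unitary dynamics has error $O(1/M)$ uniformly in time.

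\medskip
{\bf 3. Fermi gases.} Let each site be a free Fermi gas with one-particle Hamiltonian $\varepsilon$. Let $\omega$ be the gauge-invariant quasi-free state with $\omega(a^\dag(f)a(f'))=\langle f',\varrho f\rangle$, where $0\le\varrho\le1$. Take
$$
v_j(t)=a^\dag(f_j(t))a(f_j(t)),\qquad f_j(t)=e^{it\varepsilon}f_j,\qquad\|f_j\|=1.
$$
We work in the GNS representation of $\omega$ and define the dynamics in the interaction picture. This suffices, because the proof of Theorem \ref{thm3} uses $h$ only through the bounded continuous families $v_j(t)$.

\begin{prop}
\label{prop2}
Suppose $|\langle f_j(t),\varrho f_k(s)\rangle|$ and $|\langle f_j(t),(1-\varrho)f_k(s)\rangle|$ are at most $w(t-s)$. Here $w\le1$ is even and $\int_0^\infty(w(s)+s\,w(s)^2)ds<\infty$. Then {\rm(C1)} and {\rm(C2)} hold with $K=2J\int_{\mathbb R}w$ and $c=w^2$.
\end{prop}

\begin{itemize}
\item[{\bf(3a)}] Equilibrium. On $L^2(\mathbb R^3,d^3p)$ take $\varepsilon=p^2$ and $\varrho=n(p)=(1+e^{\beta p^2})^{-1}$. Let $f_j(p)=e^{-ip\cdot r_j}f(p)$, with a normalized Gaussian $f$ and distinct points $r_j$. The free dispersive estimate gives $w(t)=\min(1,C|t|^{-3/2})$, so Proposition \ref{prop2} applies.

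\item[{\bf(3b)}] A precessing gas. Give the fermions a spin and let $P_+$ project onto the eigenvector $|+\rangle$ of $\sigma_x$. Take $J=1$, $\varepsilon=p^2+\frac B2\sigma_z$, $\varrho=n(p)\otimes P_+$ and $f_1=f\otimes|+\rangle$. The same form of $w$ works, and the reservoir is periodic with $T=2\pi/B$. Theorem \ref{thm3} applies with the time-dependent mean field $\bar v(t)=\langle f,nf\rangle\cos^2(Bt/2)$.
\end{itemize}

\subsection{Examples of the effective system dynamics}
\label{sec:exdyn}

{\bf Sharpness of Theorem \ref{thm1}.} Take qubits with $H_\s=0$, $H_{\r,M}=0$ and $G=v=\sigma_z$. Start the system in $|+\rangle$. If $\Omega=(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$, then $\bar v=0$ and $\theta=t$. The system coherence is multiplied by $\cos2t$, so the error equals $2\sin^2\theta$.

For the independent reservoir with $\rho_\r=\frac12$ we have $\theta=t/\sqrt M$. The error is then $1-\cos^M(2t/M)=2\theta^2+O(\theta^4)$. So the constant in \eqref{b1} is also optimal among independent reservoirs.

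\medskip
{\bf Sharpness of Theorem \ref{thm2}.} Take $H_\s=\epsilon|1\rangle\langle1|$ and $h=\nu|1\rangle\langle1|$ with $\epsilon,\nu>0$, and $\rho_\r=|0\rangle\langle0|$. Let the interaction be $\frac1M\sum_m(\sigma_+\otimes\sigma_-^{[m]}+{\rm h.c.})$. Then $X_M=0$. The state without excitations is invariant, and on the symmetric states with one excitation $H_M$ is the matrix
$$
\begin{pmatrix}\epsilon&M^{-1/2}\\M^{-1/2}&\nu\end{pmatrix}.
$$
If $\epsilon\ne\nu$, the system coherence has acquired the extra phase $\tau/(\epsilon-\nu)+o(1)$ at time $t=\tau M$. Hence the range $t\ll M$ in \eqref{b2} cannot be enlarged. If $\epsilon=\nu$, the excited population is multiplied by $\cos^2(t/\sqrt M)$. Hence \eqref{nonres} cannot be omitted.

\medskip
{\bf Thermalization at arbitrary coupling.} Couple $J$ qubits to the reservoir (3a), with $H_{\s,j}=\epsilon_j\sigma_z$ and $G_j=\lambda\sigma_x$. The numbers $\epsilon_j$ and $\lambda$ are nonzero and otherwise arbitrary. Wick's theorem gives
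$$
\gamma_{jk}(\nu)=2\pi\iint\delta(\nu-p^2+p'^2)\,e^{i(p-p')\cdot(r_j-r_k)}\,|f(p)f(p')|^2\,n(p')(1-n(p))\,d^3p\,d^3p'.
$$
The image of this measure under $(p,p')\mapsto p-p'$ has a density that is positive almost everywhere. Since the $r_j$ are distinct, the matrix $\gamma(\nu)$ is positive definite. Exchanging $p$ and $p'$ gives $\gamma_{jk}(-\nu)=e^{-\beta\nu}\gamma_{kj}(\nu)$, so the Gibbs state of $H_{\rm eff}$ is stationary for \eqref{davies}.

By Spohn's theorem \cite{Sp}, a finite dimensional Lindblad semigroup is relaxing if the span of its jump operators is closed under adjoints and has trivial commutant. Here the span consists of all combinations of the $G_j(\nu)$. These include raising and lowering operators of each qubit, because $[G_j,H_{\rm eff}]\ne0$. Hence \eqref{b3c} holds with
$$
\rho_\infty\propto\bigotimes_{j=1}^J\exp\big(-\beta(\epsilon_j\sigma_z+\lambda\langle f,nf\rangle\sigma_x)\big).
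$$
The qubits thermalize with respect to $H_{\rm eff}$, up to an error $O(1/M)$. By Corollary \ref{cor}(iii), any initial entanglement has a lifetime of order exactly $M$ and never returns.

\section{Extensions of Theorems \ref{thm1}--\ref{thm3}}
\label{sec:ext}

{\bf 1. Unbounded system coupling.} Let the $G_j$ be unbounded, let $\Omega\in D(H_{\r,M})$, and let $H_M$ be a self-adjoint extension of \eqref{H}. Suppose $\phi(t)\in D(H_\s)\cap\bigcap_jD(G_j)$ is a normalized $C^1$ solution of $i\partial_t\phi=H_{\rm eff}(t)\phi$, with each $G_j\phi(t)$ continuous. Then
$$
\Big\|\Phi_M(t)|\phi(0)\rangle\langle\phi(0)|-|\phi(t)\rangle\langle\phi(t)|\Big\|_1\le2\sum_j\int_0^t\|G_j\phi(s)\|\,\Delta_j(s)\,ds.
$$
To see this, differentiate $e^{isH_M}(\phi(s)\otimes\Omega(s))$. The derivative is $ie^{isH_M}\sum_jG_j\phi(s)\otimes(\oV_j-\bar v_j(s))\Omega(s)$. Integrate it, and use that the trace norm distance of two pure states is at most twice the distance of the vectors. For the Stark model of \cite{FM} and an independent reservoir, this gives the rate $M^{-1/2}$ for every initial state in Schwartz space.

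\medskip
{\bf 2. Correlated spin reservoirs.} The proof of \eqref{b2} treats each configuration $(l_1,\ldots,l_M)$ separately. It therefore holds for any $\rho_{\r,M}$ that is diagonal in the product basis. One takes $X_M$ with the corresponding law and adds $2\,\mathbb P(\|H(X_M)-H_{\rm eff}\|>\delta/4)$ to the right side.

\medskip
{\bf 3. Damped spins.} Let $\dim\h_\r<\infty$. Let each site evolve under a relaxing Lindblad semigroup $e^{t\cL}$ and start in its stationary state $\rho_\r$. The total generator is now
$$
-i\Big[H_\s+\sum_jG_j\otimes\oV_j,\ \cdot\ \Big]+\sum_m\cL^{[m]}.
$$
Put $\bar v_j=\tr(\rho_\r v_j)$ and $u_j=v_j-\bar v_j$. Let $\cB_x$ be left or right multiplication by $u_j$, and define
\begin{equation}
\label{mudamp}
\mu(I)=\tr\big(\cB_{x_1}e^{(t_1-t_2)\cL}\cB_{x_2}\cdots e^{(t_{n-1}-t_n)\cL}\cB_{x_n}\rho_\r\big),\qquad c_{jk}(t,s)=\tr\big(u_je^{(t-s)\cL}(u_k\rho_\r)\big).
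\end{equation}

\begin{prop}
\label{prop3}
For every such $\cL$ and all $v_j$, the conditions {\rm(C1)} and {\rm(C2)} are satisfied and Theorem \ref{thm3} holds.
\end{prop}

\noindent
{\bf Remark.} Undamped spin reservoirs that are resonant or non-stationary are covered only by Theorem \ref{thm1}. We make no general claim about undamped spin reservoirs at times of order $M$ or larger.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm1}}

An ancilla can be absorbed into $\s$. It thus suffices to bound $|\tr\,A(\Phi_M(t)-\cU(t))\rho|$ for $\rho=|\phi\rangle\langle\phi|$ and a self-adjoint unitary $A$ on $\h_\s$. Define isometries and projections by
$$
Y(s)\phi=e^{isH_M}\big(U(s)\phi\otimes\Omega(s)\big),\qquad P(s)=Y(s)Y(s)^*.
$$
The function $s\mapsto e^{isH_M}(e^{-isH_\s}\phi\otimes\Omega(s))$ has the derivative $ie^{isH_M}\sum_jG_je^{-isH_\s}\phi\otimes\oV_j\Omega(s)$. For bounded $v_j$ this is Duhamel's formula. Otherwise it holds for $\phi\in D(H_\s)$ by our domain assumption, and it extends to all $\phi$ because the $G_j$ are bounded. Since $e^{isH_\s}U(s)$ is strongly $C^1$, the product rule gives
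$$
Y'(s)\phi=ie^{isH_M}\sum_jG_jU(s)\phi\otimes\big(\oV_j-\bar v_j(s)\big)\Omega(s).
$$
The vectors $(\oV_j-\bar v_j(s))\Omega(s)$ are orthogonal to $\Omega(s)$. Therefore
\begin{equation}
\label{par}
P(s)Y'(s)=0,\qquad\|Y'(s)\|\le b(s):=\sum_j\|G_j\|\Delta_j(s).
\end{equation}

For a fixed unit vector $\chi$, define $\alpha_\chi(s)\in[0,\pi/2]$ by $\cos\alpha_\chi(s)=\|Y(s)^*\chi\|$. By \eqref{par},
$$
|\partial_s\cos^2\alpha_\chi|=2\big|{\rm Re}\langle Y'^*(1-P)\chi,Y^*\chi\rangle\big|\le2b\,\sin\alpha_\chi\cos\alpha_\chi.
$$
So $|\alpha_\chi'|\le b$ wherever $0<\alpha_\chi<\pi/2$. By continuity of $\alpha_\chi$,
\begin{equation}
\label{angle}
|\alpha_\chi(s)-\alpha_\chi(t)|\le\theta_s:=\int_s^tb(r)\,dr,\qquad0\le s\le t.
\end{equation}

Now put $A_t=e^{itH_M}(A\otimes1)e^{-itH_M}$ and $f(s)=\langle Y(s)\phi,A_tY(s)\phi\rangle$. Then $f(0)=\tr\,A\Phi_M(t)\rho$ and $f(t)=\tr\,A\,\cU(t)\rho$. The self-adjoint unitary $A_t$ preserves the range of $Y(t)$, so it commutes with $P(t)$.

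Fix $s$ and take $\chi=Y(s)\phi$, for which $\alpha_\chi(s)=0$. Applying \eqref{angle} twice gives
$$
\alpha_{A_t\chi}(s)\le\theta_s+\alpha_{A_t\chi}(t)=\theta_s+\alpha_\chi(t)\le2\theta_s.
$$
Also, by \eqref{par},
$$
|f'(s)|\le2b(s)\|(1-P(s))A_t\chi\|=2b(s)\sin\alpha_{A_t\chi}(s).
$$
Hence $|f(t)-f(0)|\le\int_0^t4b(s)\theta_s\,ds=2\theta^2$. If $\theta\le\pi/4$, we obtain the better bound $\int_0^t2b(s)\sin(2\theta_s)\,ds=2\sin^2\theta$. The case of equality was given in Section \ref{sec:exdyn}.\hfill$\qed$

\subsection{Proof of Theorem \ref{thm2}}

The state $\rho_\r^{\otimes M}$ is a mixture of the vectors $e_{l_1}\otimes\cdots\otimes e_{l_M}$. Fix one of them and call it $\Omega$. Let $X$ be the corresponding value of $X_M$, and let $E_\r=\sum_m\lambda_{l_m}$.

By Chebyshev's inequality, the configurations with $\|H(X)-H_{\rm eff}\|>\delta/4$ have probability at most $C/M$. They contribute at most $2C/M$ to \eqref{b2}. For all other configurations, $H(X)$ satisfies \eqref{nonres} with a gap of at least $\delta/2$. For $l\ne l'$ we can then solve
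\begin{equation}
\label{hom}
[H(X),S_{ll'}]+(\lambda_l-\lambda_{l'})S_{ll'}=-\sum_j\langle e_l,v_je_{l'}\rangle G_j
\end{equation}
in the eigenbasis of $H(X)$, with $\|S_{ll'}\|\le C$. Define
$$
Y_0\phi=\phi\otimes\Omega,\qquad Y_1\phi=\sum_{l\ne l'}S_{ll'}\phi\otimes\frac1M\sum_m\big(|e_l\rangle\langle e_{l'}|\big)^{[m]}\Omega.
$$
Then $Y_0^*Y_1=0$ and $\|Y_1\|\le CM^{-1/2}$.

Write $H_M=H(X)+H_{\r,M}+W$, where $W=\sum_jG_j\otimes(\oV_j-X_j)$. Equation \eqref{hom} says that $(H(X)+H_{\r,M})Y_1-Y_1(H(X)+E_\r)=-WY_0$. Consequently
\begin{equation}
\label{inter}
H_M(Y_0+Y_1)-(Y_0+Y_1)(H(X)+E_\r)=WY_1.
\end{equation}

We claim that $\|WY_1\|\le C/M$. The reservoir vectors occurring in $WY_1$ have the form $M^{-2}\sum_{m,n}z_mw_n\Omega$, where
$$
z_m=(v_j-\langle e_{l_m},v_je_{l_m}\rangle)^{[m]},\qquad w_n=(|e_l\rangle\langle e_{l'}|)^{[n]},\quad l\ne l'.
$$
Both operators have mean zero in the product vector $\Omega$. So $\langle z_{m'}w_{n'}\Omega,z_mw_n\Omega\rangle$ vanishes if some site index occurs exactly once. At most $3M^2$ terms remain in the squared norm, which proves the claim.

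Let $u=e^{-it(H(X)+E_\r)}$. By \eqref{inter} and Duhamel's formula, for all real $t$,
\begin{equation}
\label{duh}
e^{-itH_M}Y_0=Y_0u+Y_1u-e^{-itH_M}Y_1+O(|t|/M).
\end{equation}
Put $A=Y_0^*e^{-itH_M}Y_0$ and $L(t)=(1-Y_0Y_0^*)e^{-itH_M}Y_0$. From \eqref{duh} we get $\|L(t)\|\le C(M^{-1/2}+|t|/M)$. Applying $Y_0^*$ to \eqref{duh} and using $Y_0^*e^{-itH_M}Y_1=L(-t)^*Y_1$, we obtain
$$
\|A-u\|\le\|L(-t)\|\,\|Y_1\|+Ct/M\le C(1+t)/M.
$$
The reduced dynamics for this configuration is $\rho\mapsto A\rho A^*+\tr_\r(L(t)\rho L(t)^*)$. Since $\|L(t)\|^2=\|1-A^*A\|\le2\|A-u\|$, its diamond distance from $\rho\mapsto u\rho u^*$ is at most $4\|A-u\|$. Averaging over the configurations proves \eqref{b2}.

To prove \eqref{gauss}, put $\epsilon=M^{-1/2}$ and $\xi_M=(X_M-\bar v)/\epsilon$. Let $B=\sum_j\xi_{M,j}G_j$ and $B^0=\sum_j\xi_{M,j}G_j^0$, and choose $S$, linear in $\xi_M$, with $[H_{\rm eff},S]=B^0-B$. Uniformly for bounded $\xi_M$,
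$$
(H_{\rm eff}+\epsilon B)(1+\epsilon S)-(1+\epsilon S)(H_{\rm eff}+\epsilon B^0)=O(\epsilon^2).
$$
As $B^0$ commutes with $H_{\rm eff}$, Duhamel's formula gives
$$
e^{itH_{\rm eff}}e^{-itH(X_M)}=e^{-it\epsilon B^0}+O(\epsilon+\epsilon^2t).
$$
Set $t=\tau/\epsilon$. By the central limit theorem, $\xi_M$ is tight and converges in law to $\xi$. Together with \eqref{b2} this yields \eqref{gauss}.\hfill$\qed$

\subsection{Proof of Theorem \ref{thm3}}
\label{sec:proof3}

Norms of maps are diamond norms. Integrals and derivatives are taken in the strong sense.

\medskip
{\it Step 1: Dynamics with insertions.} For a label $x$ define
$$
\cG_{(t,+,j)}\rho=-i\widetilde G_j(t)\rho,\qquad\cG_{(t,-,j)}\rho=i\rho\,\widetilde G_j(t),
$$
so that $\|\cG_x\|\le g$. Let $\cG(I)$ be the product of the $\cG_x$, $x\in I$, with later times to the left. We write $\sum_{x\sim t}$ for the sum over the $2J$ labels with time $t$.

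In the interaction picture relative to $U(t)\otimes e^{-itH_{\r,M}}$, states of $\s+\r$ evolve by channels $\cW(t,s)$ with the bounded generator
$$
\sum_{x\sim t}\cG_x\otimes\frac1M\sum_m\cB_x^{[m]}.
$$
For a set $Z=\{z_1,\ldots,z_n\}$ of labels with times $t\ge s_1>\cdots>s_n\ge0$, define
$$
\Lambda_t[Z]\rho=\tr_\r\ \cW(t,s_1)\,\cG_{z_1}\,\cW(s_1,s_2)\cdots\cG_{z_n}\,\cW(s_n,0)\,(\rho\otimes\rho_\r^{\otimes M}).
$$
Here the $\cG_z$ act on $\s$ only. Then $\Lambda_t[\emptyset]=\Lambda_t$. Since channels are contractions,
\begin{equation}
\label{apriori}
\|\Lambda_t[Z]\|\le g^{|Z|}\qquad\text{for all $t$ and $M$.}
\end{equation}

Expanding each $\cW$ in its Dyson series gives
\begin{equation}
\label{dyson}
\Lambda_t[Z]=\int_{\Gamma(t)}\mu_M(I)\,\cG(I\cup Z)\,dI,\qquad\mu_M(I)=M^{-|I|}\sum_{\ell:I\to\{1,\ldots,M\}}\ \prod_{m=1}^M\mu(\ell^{-1}(m)).
\end{equation}
The integral converges absolutely, because $|\mu_M(I)|\le(2\max_j\|v_j\|)^{|I|}$ and $\Gamma_n(t)$ has measure $(2Jt)^n/n!$.

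Insert \eqref{cum} into $\mu_M$. A partition $\pi$ of $I$ occurs once for each $\ell$ that is constant on its blocks, hence $M^{|\pi|}$ times. Thus $\mu_M(I)=\sum_\pi\prod_{B\in\pi}M^{1-|B|}\kappa(B)$. Singling out the block that contains $x$, we get
\begin{equation}
\label{block}
\mu_M(x\cup I)=\sum_{Z'\subset I}M^{-|Z'|}\,\kappa(x\cup Z')\,\mu_M(I\setminus Z').
\end{equation}
The term $Z'=\emptyset$ vanishes, since $\omega(u_j(t))=0$.

\medskip
{\it Step 2: An exact equation.} Let $t$ be later than all times in $Z$. Separating the latest label of $I$ in \eqref{dyson} gives
$$
\partial_t\Lambda_t[Z]=\sum_{x\sim t}\cG_x\int_{\Gamma(t)}\mu_M(x\cup I)\,\cG(I\cup Z)\,dI.
$$
We insert \eqref{block} and use the identity
\begin{equation}
\label{shuffle}
\int_{\Gamma(t)}\sum_{Z'\subset I}F(Z',I\setminus Z')\,dI=\int_{\Gamma(t)}\int_{\Gamma(t)}F(Z',I')\,dZ'\,dI'.
\end{equation}
It holds because, up to a null set, a product of two time simplices is the disjoint union of all interlacings of the times.

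Put $q=gK/M\le\frac12$. By (C1) and the bound on $\mu_M$, the double integral converges absolutely. Its $I'$ integral is again of the form \eqref{dyson}. We arrive at
\begin{equation}
\label{key}
\partial_t\Lambda_t[Z]=\sum_{x\sim t}\cG_x\sum_{n\ge1}M^{-n}\int_{\Gamma_n(t)}\kappa(x\cup Z')\,\Lambda_t[Z\cup Z']\,dZ'.
\end{equation}
By \eqref{apriori} and (C1), the $n$th term has norm at most $2Jg\,q^n\,g^{|Z|}$, {\it uniformly in $t$}. Summing over $n$,
\begin{equation}
\label{slow}
\|\partial_t\Lambda_t[Z]\|\le4Jg\,q\,g^{|Z|}.
\end{equation}
For $Z=\emptyset$, integration gives the first bound in \eqref{b3a}.

\medskip
{\it Step 3: The Redfield equation.} Take $Z=\emptyset$ in \eqref{key}. The terms with $n\ge2$ add up to at most $4Jgq^2$ in norm. In the term $n=1$, let $y$ be a label with time $s<t$. Then $\Lambda_s[\{y\}]=\cG_y\Lambda_s$. Applying \eqref{slow} to both $\{y\}$ and $\emptyset$ gives
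$$
\|\Lambda_t[\{y\}]-\cG_y\Lambda_t\|\le8Jg^2q\,(t-s).
$$
For $x=(t,\pm,j)$, the cumulant $\kappa(\{x,y\})$ equals $c_{jk}(t,s)$ if $y=(s,+,k)$ and $\overline{c_{jk}(t,s)}$ if $y=(s,-,k)$. Therefore
$$
\sum_{x\sim t}\int_{\Gamma_1(t)}\kappa(\{x,y\})\,\cG_x\cG_y\,dy=\cR(t).
$$
Using (C2), we conclude that
\begin{equation}
\label{redeq}
\partial_t\Lambda_t=\frac1M\cR(t)\Lambda_t+\cE(t),\qquad\|\cE(t)\|\le4Jgq^2+\frac{32J^3g^3q\,c_1}M.
\end{equation}
This completes the proof of (a).

\medskip
{\it Step 4: The time average.} Assume the hypotheses of (b). Extend $\bar v_j$ and $c_{jk}$ to negative times by periodicity. Let $\cR_\infty(t)$ be given by \eqref{red} with the lower limit $-\infty$. By (C2),
$$
\int_0^\infty\|\cR(t)-\cR_\infty(t)\|\,dt\le4J^2g^2c_1.
$$
From $U(t+T)=U(t)U(T)$ we get $\cR_\infty(t+T)=\mathsf S\,\cR_\infty(t)$, where $\mathsf S\mathcal X=\cU(T)^{-1}\mathcal X\,\cU(T)$. Hence
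$$
\int_0^{nT}\cR_\infty(t)\,dt=\sum_{k=0}^{n-1}\mathsf S^k\int_0^T\cR_\infty(t)\,dt.
$$
The map $\mathsf S$ is unitary on the finite dimensional space of superoperators, with the Hilbert--Schmidt inner product. Let $T\cD$ be the component of $\int_0^T\cR_\infty$ in $\ker(\mathsf S-1)$. The components in the other eigenspaces produce bounded geometric sums. It follows that
$$
\cF(t)=\int_0^t(\cR(s)-\cD)\,ds
$$
is bounded on $[0,\infty)$. In particular, $\cD$ is the time average of $\cR$.

\medskip
{\it Step 5: Comparison with the semigroup.} By \eqref{redeq} and Duhamel's formula,
$$
\Lambda_t-e^{t\cD/M}=\int_0^te^{(t-s)\cD/M}\Big(\frac1M\cF'(s)\Lambda_s+\cE(s)\Big)ds.
$$
Integrating the first term by parts gives
\begin{equation}
\label{final}
\Lambda_t-e^{t\cD/M}=\frac1M\cF(t)\Lambda_t+\int_0^te^{(t-s)\cD/M}\,\mathcal Q(s)\,ds,
\end{equation}
where
$$
\mathcal Q(s)=\frac1{M^2}\cD\cF(s)\Lambda_s-\frac1M\cF(s)\,\partial_s\Lambda_s+\cE(s).
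$$
By \eqref{slow}, \eqref{redeq} and Step 4, we have $\sup_s\|\mathcal Q(s)\|\le C/M^2$.

First use the crude bound $\|e^{\tau\cD}\|\le e^{\tau\|\cD\|}$ in \eqref{final}. It shows that $\Lambda_{\tau M}\to e^{\tau\cD}$ as $M\to\infty$, for each $\tau\ge0$. So $e^{\tau\cD}$ is a limit of channels and is itself a channel. Thus $\cD$ is a Lindblad generator and $\|e^{\tau\cD}\|=1$. Now \eqref{final} gives (b).

For (c), note that $\cR(s)$, $\cD$, $\cF(s)$ and $\partial_s\Lambda_s$ take values in the traceless operators. The same is then true of $\cE(s)$ and $\mathcal Q(s)$. In finite dimensions a relaxing semigroup converges exponentially, so for some $\gamma>0$,
$$
\|e^{(t-s)\cD/M}\mathcal Q(s)\|\le CM^{-2}e^{-\gamma(t-s)/M}.
$$
The integral in \eqref{final} is therefore at most $C/(\gamma M)$ for all $t$. This proves \eqref{b3c}.

Finally, at fixed $t$, \eqref{final} gives $M(\Lambda_t-e^{t\cD/M})\to\cF(t)$. Since $\cF'(0)=-\cD$, the function $\cF$ does not vanish identically when $\cD\ne0$. This proves the lower bound.\hfill$\qed$

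\subsection{Proof of Proposition \ref{prop1}}

The purity at time $t$ is $\frac12(1+|F_M(z)|^2)$, where $F_M(z)=\omega_M(e^{itH_{\r,M}}e^{-it(H_{\r,M}+z\oV)})$. By the Dyson series, $F_M$ is entire and $|F_M(z)|\le e^{|z|t\|v\|}$. With $\oV(s)=e^{isH_{\r,M}}\oV e^{-isH_{\r,M}}$, the same series gives
$$
F_M(z)\overline{F_M(\bar z)}=1-z^2\,{\rm Var}_{\omega_M}\Big(\int_0^t\oV(s)\,ds\Big)+O(z^3).
$$
The left side is locally bounded uniformly in $M$, and it tends to one for real $z$. By Vitali's theorem its Taylor coefficients converge. So the variance on the right tends to zero for every $t$.

The standard deviation is a seminorm dominated by the operator norm. Taking differences, the standard deviation of $\epsilon^{-1}\int_t^{t+\epsilon}\oV(s)ds$ tends to zero for every $\epsilon>0$. This operator differs from $\oV(t)$ by at most $\epsilon\|[H_{\r,M},\oV]\|$ in norm. Hence $\limsup_M\Delta(t)\le C\epsilon$, and $\epsilon$ is arbitrary.\hfill$\qed$

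\subsection{Proof of Proposition \ref{prop2}}

By cyclicity of the trace, $\mu(I)$ is the expectation in $\omega$ of an ordered product of the $u_j(t)$. The labels with sign $-$ come first, by increasing time, followed by those with sign $+$, by decreasing time. This order is inherited by subsets of $I$.

Write $a_x=a(f_j(t))$. By Wick's theorem, $\mu(I)$ is the determinant of a matrix indexed by $I$. Its $(x,y)$ entry is $\omega(a_x^\dag a_y)$ if $x$ precedes $y$, and $-\omega(a_ya_x^\dag)$ if $y$ precedes $x$. Its diagonal is zero, because the $u_j(t)$ are centered. Decompose each permutation into cycles and compare with \eqref{cum}. This shows that $\kappa(I)$ is the part of the determinant coming from permutations with a single cycle.

Let $x$ have time $t$ and let $Z$ have times $s_1,\ldots,s_n$. We bound the closing edge of each cycle by one and obtain
$$
|\kappa(x\cup Z)|\le\sum_{\sigma\in S_n}w(t-s_{\sigma(1)})\,w(s_{\sigma(1)}-s_{\sigma(2)})\cdots w(s_{\sigma(n-1)}-s_{\sigma(n)}).
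$$
The sum over $\sigma$ turns the integral over ordered times into an integral over $[0,t]^n$, which is at most $(\int_{\mathbb R}w)^n$. Signs and indices contribute a factor $(2J)^n$. This proves (C1). For $n=1$ we keep both edges and get $|c_{jk}(t,s)|\le w(t-s)^2$, which gives (C2).\hfill$\qed$

\subsection{Proof of Proposition \ref{prop3}}

Pass to the interaction picture relative to $U(t)$ on $\s$ only. The propagators $\cW(t,s)$ are still channels. Expanding them in the interaction gives \eqref{dyson}, with $\mu$ as in \eqref{mudamp}. So the proof in Section \ref{sec:proof3} applies once (C1) and (C2) are established.

There are $a,\gamma>0$ such that $\|e^{t\cL}A\|_1\le ae^{-\gamma t}\|A\|_1$ for traceless $A$. As $u_k\rho_\r$ is traceless, (C2) follows.

For $I=\{x_1,\ldots,x_n\}\in\Gamma(t)$, with times $t_1>\cdots>t_n$, put
$$
r_t(I)=e^{(t-t_1)\cL}\cB_{x_1}e^{(t_1-t_2)\cL}\cdots\cB_{x_n}\rho_\r,\qquad r_t(\emptyset)=\rho_\r.
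$$
Then $\tr\,r_t(I)=\mu(I)$. We use the commutative convolution $(F*F')(I)=\sum_{Z\subset I}F(Z)F'(I\setminus Z)$. Since $\mu(\emptyset)=1$, the function $\mu$ is invertible for $*$, and we define $\eta_t$ by $r_t=\eta_t*\mu$. Then $\eta_t(\emptyset)=\rho_\r$, and taking traces shows that $\tr\,\eta_t(I)=0$ for $I\ne\emptyset$. Moreover $\eta_t(I)=e^{(t-s)\cL}\eta_s(I)$ for $I\in\Gamma(s)$ and $s\le t$, because the same holds for $r_t$.

Let $x$ be a label with time $s$. On $\Gamma(s)$ we have
$$
r_s(x\cup\cdot)=\cB_xr_s=(\cB_x\eta_s)*\mu,\qquad\mu(x\cup\cdot)=\kappa(x\cup\cdot)*\mu.
$$
The definition of $\eta_s$ also gives $r_s(x\cup\cdot)=\eta_s(x\cup\cdot)*\mu+\eta_s*\mu(x\cup\cdot)$. Cancelling $\mu$, we find
\begin{equation}
\label{rec}
\kappa(x\cup\cdot)=\tr\,\cB_x\eta_s,\qquad\eta_s(x\cup\cdot)=\cB_x\eta_s-\kappa(x\cup\cdot)*\eta_s.
\end{equation}

Let $b=\max_j\|u_j\|$ and $N_n=\sup_t\int_{\Gamma_n(t)}\|\eta_t(I)\|_1dI$, so that $N_0=1$. In $N_{n+1}$, let $x$ be the latest label and $s$ its time. The operator $\eta_s(x\cup I)$ is traceless, so its evolution from $s$ to $t$ gains the factor $ae^{-\gamma(t-s)}$. Integrating over $s$ and using \eqref{rec} and \eqref{shuffle}, we get
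$$
N_{n+1}\le\frac{2Jab}\gamma\Big(N_n+\sum_{k=0}^nN_kN_{n-k}\Big)\le\frac{4Jab}\gamma\sum_{k=0}^nN_kN_{n-k}.
$$
The Catalan numbers solve this recursion with unit prefactor, and they are at most $4^n$. Hence $N_n\le(16Jab/\gamma)^n$. By the first identity in \eqref{rec}, $\int_{\Gamma_n(t)}|\kappa(x\cup Z)|dZ\le bN_n$. This proves (C1).\hfill$\qed$

\end{document}
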